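\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Sharp bounds on the non-uniqueness of particle trajectories for solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dashti \& Robinson (Nonlinearity 22 (2009) 735--746) showed that exactly one particle trajectory starts from each point of a bounded domain in $\R^d$, $d=2,3$, when the velocity is a Navier-Stokes solution in $L^\infty(0,T;H^{(d/2)-1})\cap L^2(0,T;H^{d/2})$ with force in $L^2(0,T;H^{(d/2)-1})$. For every $r\ge1$ we determine how large the set $E$ of starting points with more than one trajectory can be when the force is only in $L^1(0,T;L^r)$. 1) If $r\ge d$ then $E$ is empty. 2) If $d/2<r<d$ and $\psi$ is non-decreasing and doubling, then $E$ is always null for the Hausdorff gauge $\rho^d\psi(\log (1/\rho))^{dr/(d-r)}$ if and only if $\int^\infty\ud L/\psi(L)=\infty$. 3) If $r\le d/2$ then $E$ can be the whole domain. The method also applies, globally in time, to every three-dimensional weak solution in the energy class with force in $L^1(0,T;L^2)$, and shows that $E$ is null for the gauge $\rho^3|\log\rho|^3$. Even for zero force this strengthens the almost-everywhere uniqueness theorems of Robinson \& Sadowski and of Galeati.
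\end{abstract}

\section{Introduction}\label{sec:intro}

Let the velocity $u$ and pressure $P$ of a fluid satisfy the Navier-Stokes equations
\begin{equation}\label{eq:nse}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla P=f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
Here $\nu>0$ and, unless stated otherwise, $\Omega$ is a bounded connected open subset of $\R^d$, $d=2,3$, with smooth boundary. By a \emph{weak solution} we mean a divergence-free $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ that satisfies (\ref{eq:nse}) when tested against smooth divergence-free fields with compact support in $\Omega\times[0,T)$. No energy inequality is required. We write $\|\cdot\|_b$ for the norm in $L^b$, $b'$ for the conjugate exponent, $L^{b,\theta}$ for the Lorentz spaces, and $C_0$ for the continuous fields that vanish on $\partial\Omega$ (at infinity, if $\Omega=\R^d$). Velocity fields are extended by zero outside $\Omega$.

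A particle trajectory is an absolutely continuous solution on $[0,T]$ of
\begin{equation}\label{eq:ode}
\frac{\ud X}{\ud t}=u(X,t),\qquad X(0)=a\in\overline\Omega .
\end{equation}
All the fields that we meet belong to $L^1(0,T;C_0)$, so (\ref{eq:ode}) has a solution by Carath\'eodory's theorem, and solutions stay in $\overline\Omega$. Our subject is the \emph{exceptional set}
$$
E(u)=\{a\in\overline\Omega:\ (\ref{eq:ode})\mbox{ has more than one solution}\}.
$$

\subsection{Earlier results on uniqueness}

Chemin \& Lerner (1995) proved that $E(u)$ is empty for solutions on $\R^d$ in the class
\begin{equation}\label{eq:class}
u\in L^\infty(0,T;H^{(d/2)-1})\cap L^2(0,T;H^{d/2}),\qquad u_0\in H^{(d/2)-1}.
\end{equation}
Dashti \& Robinson (2009) obtained the same conclusion in bounded domains, for forces $f\in L^2(0,T;H^{(d/2)-1})$. On $\R^d$ the result has been extended to data in critical Besov spaces (see Bahouri, Chemin \& Danchin 2011, Chapter 5) and to small data in $BMO^{-1}$ (Zhang \& Zhang 2012).

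When $d=2$ every weak solution satisfies (\ref{eq:class}). When $d=3$, Foias, Guillop\'e \& Temam (1985) constructed trajectories for weak solutions. Robinson \& Sadowski (2009) used partial regularity to show that $E(u)$ has Lebesgue measure zero for suitable weak solutions with $u_0\in H^{1/2}$. Galeati (2024) proved this for all $u_0\in L^2(\R^3)$, for unforced solutions obtained from Leray's approximation scheme.

Galeati's proof builds on the theory of divergence-free Sobolev fields. For these, almost every trajectory is unique if $\nabla u$ lies in $L^b$ with $b>d$ (Caravenna \& Crippa 2021) or in $L^{d,1}$ (Bru\'e, Colombo \& De Lellis 2021). This fails for $b<d$, by the latter paper and by Kumar (2024). Fefferman, Pooley \& Rodrigo (2021) gave divergence-free fields with non-uniqueness on null sets of large dimension. We know of no earlier bound on $E(u)$, valid for all time for three-dimensional weak solutions, that goes beyond Lebesgue measure zero.

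\subsection{Summary of the results and of the proof}

We call $\psi:[1,\infty)\to[1,\infty)$ \emph{admissible} if it is continuous, non-decreasing and satisfies $\psi(2L)\le c\,\psi(L)$. Such a function grows at most polynomially. For $r<d$ we put
\begin{equation}\label{eq:gauge}
\kappa=\frac dr-1,\qquad p=\frac d\kappa=\frac{dr}{d-r},\qquad h(\rho)=\rho^d\,\psi\big(\log_2(1/\rho)\big)^p\quad(0<\rho\le\tfrac12),
\end{equation}
and write $\cH^h$ for the Hausdorff measure with gauge $h$. (This $h$ is comparable to a non-decreasing function.) The size of $E(u)$ is governed by the condition
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{\ud L}{\psi(L)}=\infty .
\end{equation}

Our main result, Theorem \ref{thm:main}, concerns the class (\ref{eq:class}) with $f\in L^1(0,T;L^r)$. For $r\ge d$ the set $E(u)$ is empty. This contains the theorem of Dashti \& Robinson for smooth domains, since $H^{(d/2)-1}\subset L^d$. For $d/2<r<d$, condition (\ref{eq:osgood}) is necessary and sufficient for $\cH^h(E(u))$ to vanish for all solutions. Thus $E(u)$ is null for the gauge $\rho^d|\log\rho|^p$, the power $p$ cannot be raised, and $E(u)$ may have Hausdorff dimension $d$. For $r\le d/2$ there is a solution whose trajectories join every point of $\overline\Omega$ to every other. Theorem \ref{thm:weak} gives the bound with $p=3$ for all three-dimensional weak solutions, without assuming (\ref{eq:class}).

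The idea behind the upper bound is as follows. As in Crippa \& De Lellis (2008) and Caravenna \& Crippa (2021), we integrate a local Lipschitz constant of $u$ along a trajectory, and call the result $\Lambda$. The trajectory is unique as long as $\Lambda$ is finite. We average, however, with respect to a Frostman measure $\mu$ on $E(u)$ instead of Lebesgue measure. By incompressibility, the particles with $\Lambda\le L$ can only reach a coarse-grained density of about $\psi(L)^p$. H\"older's inequality then suggests that on average
$$
\frac{\ud\Lambda}{\ud t}\le c\,\|\nabla u\|_p\,\psi(\Lambda),
$$
and (\ref{eq:osgood}) is Osgood's condition for this inequality.

There are two obstacles to making this a proof. The value of $\Lambda$ varies from particle to particle, and $\|\nabla u\|_p$ need not be integrable in time, even for the Stokes equations. We overcome both in Section \ref{sec:general} with one observation: the response to an impulse moves from small scales to large ones, while $\Lambda$ increases, so each particle exploits each impulse efficiently at only one scale. Section \ref{sec:nse} treats the Navier-Stokes equations, and Section \ref{sec:examples} constructs the examples from exponentially mixing flows.

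\section{A general bound on the exceptional set}\label{sec:general}

In this section $\Omega$ may also be $\R^d$. Let $\Pi$ be the Leray projection, $A=-\nu\Pi\Delta$ the Stokes operator, and $S(t)=e^{-tA}\Pi$. If $g\in L^{b_0}$ with $1<b_0<\infty$, then $S(t)g$ is smooth on $\overline\Omega$, divergence-free and zero on $\partial\Omega$. For $0<t\le1$, $k\ge0$ and $b_0\le b\le\infty$,
\begin{equation}\label{eq:S1}
\|\nabla^kS(t)g\|_{L^b(\Omega)}\le c\,t^{-\frac k2-\frac d2(\frac1{b_0}-\frac1b)}\|g\|_{b_0}.
\end{equation}
These standard estimates follow from the analyticity of the semigroup (Giga 1981), regularity for the steady Stokes system (Galdi 2011, Chapter IV) and the Gagliardo-Nirenberg inequality. By duality, for $b_0\le b<\infty$,
\begin{equation}\label{eq:S2}
\|S(t)\nabla\cdot g\|_b\le c\,t^{-\frac12-\frac d2(\frac1{b_0}-\frac1b)}\|g\|_{b_0}.
\end{equation}

\begin{theorem}\label{thm:general}
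Let $1<r<q<d$ and $r\ge d/2$. Put $Z=L^r+L^q$ if $r>d/2$, and $Z=L^{r,1}+L^q$ if $r=d/2$. Suppose that
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+\int_0^tS(t-s)F(s)\,\ud s
\end{equation}
with $u_0\in Z$ and $F\in L^1(0,T;Z)$. Then $u\in L^1(0,T;C_0)$. If $\psi$ is admissible and satisfies (\ref{eq:osgood}), and $h$ is given by (\ref{eq:gauge}), then $\cH^h(E(u))=0$.
\end{theorem}

The summand $L^q$ matters only when $\Omega=\R^d$. Note that $0<\kappa\le1<d/q$, and that $\kappa=1$ exactly when $r=d/2$.

Let $\cD_j$ be the family of dyadic cubes of side $2^{-j}$, and let $I_j=(4^{-j},4^{1-j}]$, $j\ge1$. For a Lipschitz field $w$ and a function $\phi\ge0$ on $\R^d$, define
$$
M_jw(x)=\big\|\,2^j|w|+|\nabla w|\,\big\|_{L^\infty(B(x,2^{1-j}))},\qquad
[\phi]_j=\Big(\sum_{Q\in\cD_j}\sup_Q\phi^q\Big)^{1/q}.
$$
We have $\sup\phi\le[\phi]_m\le[\phi]_j$ for $m\le j$. Replacing $\phi(x)$ by its supremum over $B(x,2^{1-j})$ increases $[\phi]_j$ by at most a constant factor.

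\begin{lemma}\label{lem:cubes}
For $g\in Z$ let $\beta_j(g)=2^{-j(d/r-d/q)}\|S(4^{-j}/2)g\|_q$. Then
\begin{equation}\label{eq:cubes}
[M_jS(\sigma)g]_j\le c\,4^j\,2^{j\kappa}\beta_j(g)\qquad\mbox{for }\sigma\in I_j,
\end{equation}
and
\begin{equation}\label{eq:beta}
\Big(\sum_{j\ge1}\beta_j(g)^q\Big)^{1/q}+\sum_{j\ge1}2^{-j(1-\kappa)}\beta_j(g)\le c\,\|g\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=S(\sigma)g$. By (\ref{eq:S1}), $\|w\|_{W^{k,q}(\Omega)}\le c\,2^{jk}\|S(4^{-j}/2)g\|_q$ for $k\le d+1$. The Stein extension $\tilde w$ of $w|_\Omega$ satisfies the same bounds on $\R^d$. On each $Q\in\cD_j$ the scaled Sobolev inequality gives
$$
\sup_Q\big(2^j|\tilde w|+|\nabla\tilde w|\big)\le c\,2^{j(1+d/q)}\sum_{k\le d+1}2^{-jk}\|\nabla^k\tilde w\|_{L^q(Q)} .
$$
Summing the $q$th powers proves (\ref{eq:cubes}), because $1+d/r=2+\kappa$.

Next, (\ref{eq:S1}) gives $\beta_j(g)\le c\,2^{j(d/b-d/r)}\|g\|_b$ for $1<b\le q$. The case $b=q$ proves (\ref{eq:beta}) for $g\in L^q$. Real interpolation between two values of $b$ on either side of $r$ (Bergh \& L\"ofstr\"om 1976, Theorems 5.3.1 and 5.6.1) gives $\|(\beta_j(g))\|_{\ell^\theta}\le c\|g\|_{L^{r,\theta}}$ for $\theta\ge1$. To complete the proof, take $\theta=r$ if $\kappa<1$ and $\theta=1$ if $\kappa=1$.
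\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replacing $u$ by $Tu(x,Tt)$ and $\nu$ by $T\nu$, we may take $T=1$. Let $\lambda$ be Lebesgue measure on $[0,1]$ plus a unit mass at $0$. Set $F(0)=u_0$ and $K=\int\|F\|_Z\,\ud\lambda$. Then $u=\sum_{j\ge1}u_j$, where
$$
u_j(t)=\int\mathbf 1_{I_j}(t-s)\,S(t-s)F(s)\,\ud\lambda(s).
$$
By Lemma \ref{lem:cubes},
\begin{equation}\label{eq:Gamma}
\Gamma(t):=\sum_{j\ge1}2^{-j}[M_ju_j(t)]_j\qquad\mbox{satisfies}\qquad\int_0^1\Gamma\,\ud t\le cK .
\end{equation}
Since $\sum_j\|u_j\|_\infty\le\Gamma$, it follows that $u\in L^1(0,1;C_0)$.

Let $E_k$ be the set of $a$ with $|a|\le k$ that start two trajectories at uniform distance at least $1/k$. It is compact, by the Arzel\`a-Ascoli and dominated convergence theorems. Suppose that $\cH^h(E(u))>0$. By Frostman's lemma (Carleson 1967, Chapter II), some $E_k$ then carries a probability measure $\mu$ with
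$$
\mu(B(x,\rho))\le c\,h(\rho)\qquad\mbox{for all }x\mbox{ and all }\rho\le1/2 .
$$
Fix $n$. The field $v_n=\sum_{j\le n}u_j$ is divergence-free and belongs to $L^1(0,1;W^{1,\infty}(\R^d))$, so it has a volume-preserving flow $X(t,a)$. The constants below do not depend on $n$.

\medskip
\emph{Step 1: the accumulated stretching.} Put
$$
G=\sum_{j\le n}M_ju_j,\qquad W_m(x,t)=2^m\sum_{j>m}\ \sup_{|y-x|\le2^{-m}}|u_j(y,t)|\quad(1\le m\le n),
$$
and $W_m=0$ for $m>n$. Then $[W_m(t)]_m\le c\,2^m\Gamma(t)$. Treating the terms $j\le m$ and $j>m$ separately, we obtain
\begin{equation}\label{eq:onesided}
|v(y,t)-v_n(x,t)|\le2^{-m}(G+2W_m)(x,t)\qquad\mbox{if }|x-y|\le2^{-m}.
\end{equation}
This holds for $v=v_n$ and every $m\ge1$, and for $v=u$ and $1\le m\le n$. With $\chi_m(L)=\min\{1,(m+1-L)_+\}$, define $\Lambda(t,a)$ by
$$
\partial_t\Lambda=8\,G(X(t,a),t)+8\sum_{m=1}^n\chi_m(\Lambda)\,W_m(X(t,a),t),\qquad\Lambda(0,a)=1 .
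$$
The right-hand side and its Lipschitz constant in $\Lambda$ are bounded by an integrable function of $t$. So $\Lambda$ is well defined, measurable, bounded for fixed $n$, and non-decreasing in $t$.

Let $L\ge1$ and $N\ge2L$ be integers. Let $Y$ be a trajectory of $v_n$ or, if $N\le n$, of $u$. We claim that
\begin{equation}\label{eq:shadow}
|Y(0)-a|\le2^{-N}\ \mbox{ and }\ \Lambda(t,a)\le L\quad\Longrightarrow\quad|Y(t)-X(t,a)|\le2^{L-N}.
\end{equation}
Consider $\eta=\max\{|Y-X(\cdot,a)|,2^{-N}\}$ on $[0,t]$. As long as $\eta\le2^{-L}$, there is an integer $m\in[L,N]$ with $2^{-m-1}<\eta\le2^{-m}$. For this $m$ we have $\chi_m(\Lambda)=1$, so (\ref{eq:onesided}) gives
$$
\dot\eta\le4\eta\,(G+W_m)\le\tfrac12\,\eta\,\partial_t\Lambda .
$$
Hence $\eta\le2^{-N}e^{L/2}<2^{L-N}\le2^{-L}$. By continuity this persists up to time $t$, which proves (\ref{eq:shadow}).

\medskip
\emph{Step 2: a density bound.} Fix $t$, a cube $Q\in\cD_j$ and an integer $L\ge1$, and put $N=j+2L$. Choose a maximal $2^{-N}$-separated subset of $\{a:\Lambda(t,a)\le L,\ X(t,a)\in Q\}$. The open balls of radius $2^{-N-1}$ about its points are disjoint. By (\ref{eq:shadow}), $X(t,\cdot)$ maps them into the $2^{-j}$-neighbourhood of $Q$. Since volume is preserved, there are at most $c\,2^{(N-j)d}$ such points. The balls of radius $2^{-N}$ about them cover the set, and therefore
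$$
\mu\{a:\Lambda(t,a)\le L,\ X(t,a)\in Q\}\le c\,2^{-jd}\psi(j+2L)^p\le c\,2^{-jd}\big(\psi(L)+\psi(j)\big)^p .
$$
By the doubling property, the final bound holds for all real $L\ge1$. Thus, if $B$ is a measurable set on which $\psi(\Lambda(t,\cdot))\le y$, H\"older's inequality gives
\begin{equation}\label{eq:trace}
\int_B\phi(X(t,a))\,\ud\mu(a)\le c\,\mu(B)^{1/q'}\min\Big\{1,\ 2^{-jd/q}\big(y+\psi(j)\big)^{p/q}\Big\}\,[\phi]_j .
\end{equation}

\medskip
\emph{Step 3: an averaged Osgood inequality.} Let $\Phi(L)=\int_1^L\ud y/\psi(y)$. We show that
\begin{equation}\label{eq:key}
\int\Phi(\Lambda(1,a))\,\ud\mu(a)=\int_0^1\!\!\int\frac{\partial_t\Lambda}{\psi(\Lambda)}\,\ud\mu\,\ud t\le cK .
\end{equation}
For the terms containing $W_m$ we use $\psi\ge1$ and apply (\ref{eq:trace}) with $j=m$ and $B=\{\Lambda\le m+1\}$. Since $q<d$, their total contribution is at most
$$
c\sum_{m\ge1}2^{-m(d/q-1)}\psi(m)^{p/q}\int_0^1\Gamma\,\ud t\le cK .
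$$

For the term containing $G$ we insert the definition of $u_j$ and use Fubini's theorem. It is then enough to prove, for each $s\in[0,1]$ and $g\in Z$, that
\begin{equation}\label{eq:impulse}
\sum_{j\ge1}\int_{J_j}\int\frac{\big(M_jS(t-s)g\big)(X(t,a))}{\psi(\Lambda(t,a))}\,\ud\mu(a)\,\ud t\le c\,\|g\|_Z,\qquad J_j=(s+I_j)\cap[0,1].
\end{equation}
Let $l(t,a)\ge0$ be the integer $l$ with $2^{l\kappa}\le\psi(\Lambda(t,a))<2^{(l+1)\kappa}$, and let $B_l(t)=\{a:l(t,a)=l\}$. Write $\beta_j=\beta_j(g)$ and $\epsilon=\min\{\kappa,d/q-\kappa\}>0$. By (\ref{eq:cubes}), (\ref{eq:trace}) and $\kappa p=d$, the part of the inner integral taken over $B_l(t)$ is at most
\begin{align*}
&c\,4^j\beta_j\,2^{(j-l)\kappa}\mu(B_l(t))^{1/q'}\Big(\min\{1,2^{(l-j)d/q}\}+2^{-jd/q}\psi(j)^{p/q}\Big)\\
&\qquad\le c\,4^j\beta_j\Big(2^{-\epsilon|j-l|}\mu(B_l(t))^{1/q'}+2^{-\epsilon(j+l)}\psi(j)^{p/q}\Big).
\end{align*}
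We integrate over $J_j$, whose length is at most $3\cdot4^{-j}$, and sum over $j$ and $l$. The second term contributes at most $c\sup_j\beta_j$. By H\"older's inequality the first contributes at most $c\,(\sum_j\beta_j^q)^{1/q}\,\Sigma^{1/q'}$, where
$$
\Sigma=\sum_{j,l}\int_{J_j}4^j\,2^{-\epsilon|j-l|}\mu(B_l(t))\,\ud t
=\int\!\!\int_1^4\sum_{j:\ s+4^{-j}\tau\le1}2^{-\epsilon|j-l(s+4^{-j}\tau,\,a)|}\,\ud\tau\,\ud\mu(a).
$$
Now $l(t,a)$ is non-decreasing in $t$. So for fixed $a$ and $\tau$ the integers $j-l(s+4^{-j}\tau,a)$ are strictly increasing in $j$, and
$$
\Sigma\le3\sum_{i\in\Z}2^{-\epsilon|i|}.
$$
Together with (\ref{eq:beta}) this proves (\ref{eq:impulse}), and hence (\ref{eq:key}).

\medskip
\emph{Step 4: conclusion.} If $\Lambda(1,a)\le\lfloor n/2\rfloor$, then (\ref{eq:shadow}) with $N=n$ shows that every trajectory of $u$ from $a$ stays within $2^{-n/2}$ of $X(\cdot,a)$. For large $n$ this is impossible when $a\in E_k$. So (\ref{eq:key}) gives $\Phi(\lfloor n/2\rfloor)\le cK$ for all large $n$, which contradicts (\ref{eq:osgood}).
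\end{proof}

\section{The exceptional set for solutions of the Navier-Stokes equations}\label{sec:nse}

We now state the main result. Its positive assertions are proved in this section, and the examples are constructed in the next.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain. For $r\ge1$ let $\cS_r$ be the set of weak solutions of (\ref{eq:nse}) that satisfy (\ref{eq:class}) and have $f\in L^1(0,T;L^r)$.
\begin{enumerate}
\item[(i)] If $r\ge d$, then $E(u)=\emptyset$ for every $u\in\cS_r$.
\item[(ii)] Let $d/2<r<d$, let $\psi$ be admissible, and let $h(\rho)=\rho^d\psi(\log_2(1/\rho))^{dr/(d-r)}$. Then
$$
\cH^h(E(u))=0\ \mbox{ for every }u\in\cS_r\qquad\Longleftrightarrow\qquad\int_1^\infty\frac{\ud L}{\psi(L)}=\infty .
$$
\item[(iii)] If $r\le d/2$, then there is a continuous $u\in\cS_r$ such that, for all $a_0,a_1\in\overline\Omega$, some trajectory has $X(0)=a_0$ and $X(T)=a_1$. In particular $E(u)=\overline\Omega$.
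\end{enumerate}
The examples in (ii) and (iii) can be chosen with $u_0=0$, with $u\in C([0,T];H^{d/2})$, and with $f$ arbitrarily small in $C([0,T];L^r)$.
\end{theorem}

The last sentence shows that neither smallness nor better time integrability of the force changes the answer.

Every weak solution has $(u\cdot\nabla)u\in L^1(0,T;L^{3/2})$. Suppose that $f$ is a finite sum of terms in spaces $L^1(0,T;L^b)$ with $1<b<\infty$. Then $u$ is weakly continuous in $L^2$, and testing the equation with $S(t-s)\varphi$ gives, in the usual way, formula (\ref{eq:duhamel}) with
$$
F=f-(u\cdot\nabla)u .
$$
The same holds with any $t_0<T$ as the initial time.

\subsection{Forces with $r<d$}

Let $u\in\cS_r$ with $d/2<r<d$. Since $H^{d/2}\subset W^{1,d}\subset L^p$ and $1/r=1/p+1/d$,
$$
\|(u\cdot\nabla)u\|_r\le\|u\|_p\|\nabla u\|_d\le c\,\|u\|_{H^{d/2}}^2 .
$$
So $F\in L^1(0,T;L^r)$, while $u_0\in L^d\subset L^r$. Theorem \ref{thm:general} now shows that (\ref{eq:osgood}) is sufficient in Theorem \ref{thm:main}(ii).

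In three dimensions, the endpoint case of Theorem \ref{thm:general} allows us to drop (\ref{eq:class}) altogether.

\begin{theorem}\label{thm:weak}
Let $\Omega$ be $\R^3$ or a smooth bounded domain in $\R^3$. Let $u$ be any weak solution of (\ref{eq:nse}) with $u_0\in L^2$ and $f\in L^1(0,T;L^{3/2,1}+L^2)$. If $\psi$ is admissible and satisfies (\ref{eq:osgood}), then
$$
\cH^h(E(u))=0\qquad\mbox{for }h(\rho)=\rho^3\,\psi\big(\log_2(1/\rho)\big)^3 .
$$
If $\psi$ is admissible and (\ref{eq:osgood}) fails, then $\cH^h(E(u))>0$ for some such $u$ and $f$.
\end{theorem}

\begin{proof}
We use an observation that goes back to Tartar. The H\"older and Sobolev inequalities in Lorentz spaces (O'Neil 1963) give
$$
\|(u\cdot\nabla)u\|_{L^{3/2,1}}\le c\,\|u\|_{L^{6,2}}\|\nabla u\|_2\le c\,\|\nabla u\|_2^2\in L^1(0,T).
$$
So Theorem \ref{thm:general} applies with $r=3/2$ and $q=2$. The last assertion is the case $d=3$, $r=3/2$ of Proposition \ref{prop:sharp}.
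\end{proof}

\subsection{Forces with $r\ge d$}

The class (\ref{eq:class}) is contained in $L^4(0,T;L^{2d})$. Theorem \ref{thm:main}(i) is therefore a special case of the next result, which asks nothing of $u_0$ beyond finite energy. The proof is a version of the Littlewood-Paley argument in Bahouri, Chemin \& Danchin (2011), with the Stokes semigroup in place of frequency cut-offs.

\begin{theorem}\label{thm:serrin}
Let $u$ be a weak solution of (\ref{eq:nse}) with $f\in L^1(0,T;L^{d,\infty})$ and
$$
u\in L^\alpha(0,T;L^b),\qquad\frac2\alpha+\frac db=1,\quad d<b<\infty .
$$
Then $u\in L^1(0,T;C_0)$ and $E(u)=\emptyset$. The flow maps are homeomorphisms of $\overline\Omega$, and they and their inverses are H\"older continuous.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_{\alpha,b}$ for the norm in $L^\alpha(0,T;L^b)$. After dividing the time interval into finitely many pieces, we may assume that $T\le1$ and
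$$
\|u\|_{\alpha,b}+\int_0^T\|f\|_{L^{d,\infty}}\,\ud t\le\delta,
$$
where $\delta\le1$ will be chosen small. The constants below are independent of $T$ and $\delta$. Put $\gamma=d/b$ and $\vartheta=2\gamma/(1+\gamma)$. Both lie in $(0,1)$, and
$$
\frac1{\alpha'}=\frac{1+\gamma}2=\vartheta+\frac{1-\vartheta}\alpha .
$$
Set $u(t)=0$ for $t<0$, and define
$$
v_j(t)=S(4^{-j})u(t-4^{-j}),\qquad w_j(t)=u(t)-S(3\cdot4^{-j})u(t-3\cdot4^{-j}).
$$
Then $v_0=0$, $v_j\to u$ in $L^\alpha(0,T;L^b)$, and $u_j(t):=v_j(t)-v_{j-1}(t)=S(4^{-j})w_j(t-4^{-j})$. We will bound
$$
y_j=2^{j(1+\gamma)}\|w_j\|_{1,b},\qquad j\ge1 .
$$
Since $\|w_k\|_{\alpha,b}\le c$, interpolation in time and (\ref{eq:S1}) give
\begin{equation}\label{eq:uk}
\|u_k\|_{\alpha',b}\le c\,2^{-2\gamma k}y_k^\vartheta,\qquad\|\nabla u_k\|_{\alpha',\infty}\le c\,2^{(1-\gamma)k}y_k^\vartheta .
\end{equation}

By H\"older's inequality, the times $t<3\cdot4^{-j}$ contribute at most $c\delta$ to $y_j$. At later times
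$$
w_j(t)=\int_0^{3\cdot4^{-j}}S(\sigma)\Big[f-(u\cdot\nabla)v_j-\nabla\cdot\big((u-v_j)\otimes u\big)\Big](t-\sigma)\,\ud\sigma .
$$
Interpolating (\ref{eq:S1}) gives $\|S(\sigma)g\|_b\le c\,\sigma^{-(1-\gamma)/2}\|g\|_{L^{d,\infty}}$, so the force also contributes at most $c\delta$. For the other two terms we use (\ref{eq:S1}) with $b_0=b$ and (\ref{eq:S2}) with $b_0=b/2$. This yields
$$
y_j\le c\delta\Big(1+2^{-(1-\gamma)j}\|\nabla v_j\|_{\alpha',\infty}+2^{2\gamma j}\|u-v_j\|_{\alpha',b}\Big),
$$
and so, by (\ref{eq:uk}),
\begin{equation}\label{eq:recursion}
y_j\le c\delta\Big(1+\sum_{k\le j}2^{-(1-\gamma)(j-k)}y_k^\vartheta+\sum_{k>j}2^{-2\gamma(k-j)}y_k^\vartheta\Big).
\end{equation}
Applying (\ref{eq:S2}) to the whole of $\nabla\cdot(u\otimes u)$ gives instead $y_j\le c\,2^{2\gamma j}$. Hence $z_n=\sup_j2^{-2\gamma(j-n)_+}y_j$ is finite for each $n$. Because $\vartheta<1$, (\ref{eq:recursion}) implies
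$$
z_n\le c\delta(1+z_n^\vartheta)\le c\delta(2+z_n),
$$
with $c$ independent of $n$. For small $\delta$ we conclude that $y_n\le z_n\le c\delta$. By (\ref{eq:S1}),
$$
2^j\|u_j\|_{1,\infty}+\|\nabla u_j\|_{1,\infty}\le c\delta\qquad\mbox{for all }j .
$$

In particular $u\in L^1(0,T;C_0)$. Let $X$ and $Y$ be two trajectories and $s,t\in[0,T]$. If $\delta$ is small, Gronwall's inequality gives, for every $n$,
\begin{align*}
|X(t)-Y(t)|&\le\big(|X(s)-Y(s)|+2\|u-v_n\|_{1,\infty}\big)\exp\|\nabla v_n\|_{1,\infty}\\
&\le2^{n/2}\big(|X(s)-Y(s)|+2^{-n}\big).
\end{align*}
Optimising in $n$ gives $|X(t)-Y(t)|\le c\,|X(s)-Y(s)|^{1/2}$, forwards and backwards in time. The theorem follows by composing the flows over the finitely many subintervals.
\end{proof}

\section{The examples}\label{sec:examples}

We construct $u$ and $P$ first, and then define $f$ by (\ref{eq:nse}). The building block is a compactly supported flow that spreads a small copy of a density $\theta$ out to $\theta$ itself, up to an exponentially small error.

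\begin{lemma}\label{lem:mix}
There are $\alpha_1,\alpha_2>0$ and a bounded, compactly supported probability density $\theta$ on $\R^d$ such that, for every sufficiently small $\eps>0$, there is a divergence-free field $V(x,t)$, $t\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $V$ vanishes for $t$ near each integer and for $x$ outside a bounded set. Both $V$ and $\partial_tV$ are bounded and continuous from $[0,\infty)$ into $W^{1,\infty}\cap W^{2,b}$, for every $b<d$.
\item[(b)] For all integers $N\ge1$ and all Lipschitz $\phi$, the flow $Y_t$ of $V$ satisfies $\Lip Y_N\le c_\eps e^{\alpha_2N}$ and
\begin{equation}\label{eq:mix}
\Big|\int\phi(Y_N(\eps x))\,\theta(x)\,\ud x-\int\phi\,\theta\,\ud x\Big|\le c_\eps\,e^{-\alpha_1N}\Lip\phi .
\end{equation}
\end{enumerate}
\end{lemma}

We prove the lemma in the next two subsections. Whenever flows are run one after another, time is reparametrised so that each velocity field is switched on and off smoothly.

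\subsection{Mixing in two dimensions}

Following Katok (1979), we transfer a hyperbolic automorphism of the torus to a disc. The matrix $M=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ is symmetric, has eigenvalues $\lambda^{\pm1}$ with $\lambda=3+2\sqrt2$, and fixes the four half-periods of $\T^2=\R^2/\Z^2$. Near each half-period take polar coordinates $(\rho,\omega)$, with $\omega$ measured from an eigenvector.

The quotient $\T^2/\{\pm1\}$ is a sphere. At the three non-zero half-periods we give it the chart $z=\rho e^{2i\omega}/\sqrt2$. We replace the remaining point by the circle $I=0$ in the coordinates $(I,\omega')=(\rho^2/4,2\omega)$. Both changes of variable preserve the area form. The result is a smooth closed disc with a smooth area form of total area $1/2$. By Moser's theorem for domains with boundary (Dacorogna \& Moser 1990), we may identify it with a round disc $\overline D$, centred at $0$ and carrying Lebesgue measure. The projection $\varpi:\T^2\setminus\{0\}\to D$ satisfies $|\nabla\varpi(x)|\le c/\mathrm{dist}(x,0)$, and it sends Lebesgue measure to the density $\theta=2\cdot\mathbf 1_D$.

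Near each half-period, $M$ is the time-one map of a Hamiltonian of the form $c\rho^2\sin2\omega$. Let $H$ be the sum of these four functions multiplied by radial cut-offs, and let $\Phi_H$ be its time-one map. Being even, $H$ descends to $\overline D$. There it is a multiple of $I\sin\omega'$ near $\partial D$, a multiple of $|z|\,\mathrm{Im}\,z$ near three interior points, and smooth elsewhere. We extend it smoothly across $\partial D$ with compact support. Then $\nabla^\perp H$ is tangent to $\partial D$ and belongs to $W^{1,\infty}\cap W^{2,b}$ for all $b<2$.

The map $M\circ\Phi_H^{-1}$ is odd and equals the identity near the half-periods. It therefore descends to a smooth area-preserving diffeomorphism of $D$ with compact support. Every such diffeomorphism is the time-one map of a smooth, time-dependent, divergence-free field with compact support in $D$ (Smale 1959, combined with Moser 1965). In each unit interval of time, let $V$ run first the flow of $\nabla^\perp H$ and then the flow of this field. Then (a) and the bound on $\Lip Y_N$ hold, and $Y_N\circ\varpi=\varpi\circ M^N$.

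To prove (\ref{eq:mix}) we may assume that $\int\phi\,\theta=0$. Its left-hand side is then $|\int_{\T^2}\phi_1(M^Nx)\phi_2(x)\,\ud x|$, where $\phi_1=\phi\circ\varpi$ has mean zero and $\phi_2=\eps^{-2}\mathbf 1_{\eps D}\circ\varpi$. These functions lie in $BV\cap L^\infty\subset H^{1/4}$, with norms at most $c\Lip\phi$ and $c_\eps$ respectively. For $k\in\Z^2\setminus\{0\}$, the product of the components of $k$ along the two eigenvectors is a fixed multiple of the non-zero integer $k_1^2-2k_1k_2-k_2^2$. Hence $|k|\,|M^Nk|\ge c\lambda^N$, and the integral is at most
$$
\sum_{k\ne0}|\hat\phi_1(k)|\,|\hat\phi_2(M^Nk)|\le c\,\lambda^{-N/4}\|\phi_1\|_{H^{1/4}}\|\phi_2\|_{H^{1/4}} .
$$
This proves Lemma \ref{lem:mix} for $d=2$.\qed

\subsection{Mixing in three dimensions}

Here we mix on each of a family of nested tori. Let $\T^2=(\R/2\pi\Z)^2$, with coordinates $(\omega,\varphi)$. We use Theorem 1.1 of Blumenthal, Coti Zelati \& Gvalani (2023). It provides $\alpha_1>0$ and phases $a_n,b_n$ with the following property. Let $T_n$ be the shear $\omega\mapsto\omega+\sin(\varphi-a_n)$ followed by the shear $\varphi\mapsto\varphi+\sin(\omega-b_n)$. Then, for all $\phi_1,\phi_2$ of mean zero,
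\begin{equation}\label{eq:bczg}
\Big|\int_{\T^2}(\phi_1\circ T_N\circ\dots\circ T_1)\,\phi_2\Big|\le c\,e^{-\alpha_1N}\|\phi_1\|_{H^1}\|\phi_2\|_{H^1}.
\end{equation}
For $0<s<4$ we introduce the coordinates
$$
\Xi(s,\omega,\varphi)=(\varrho\cos\varphi,\ \varrho\sin\varphi,\ s\sin\omega),\qquad\varrho=(10+2s\cos\omega)^{1/2},
$$
in which the volume element is $s\,\ud s\,\ud\omega\,\ud\varphi$.

The shears do not change $s$, so its distribution must be chosen with care. Let $\mathfrak m$ be the law of $2(1+\xi_1+\xi_1\xi_2+\cdots)$, where $\xi_i=\frac13\sin\omega_i$ and the $\omega_i$ are independent uniform angles. This law is supported in $[1,3]$. If $s$ has law $\mathfrak m$ and $\omega$ is an independent uniform angle, then
\begin{equation}\label{eq:fixed}
2+\tfrac13\,s\sin\omega\quad\mbox{also has law }\mathfrak m .
\end{equation}
Moreover $\mathfrak m$ has a smooth density. Indeed, suppose that $\mathfrak m\in H^\sigma(\R)$, as is the case for $\sigma=-1$. Then the law $g$ of $(s\cos\omega,s\sin\omega)$ is radial and belongs to $H^\sigma(\R^2)$, so that
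$$
\int_{|k|>1}|\hat g(0,k)|^2|k|^{2\sigma+1}\,\ud k<\infty .
$$
Since $\hat g(0,k)$ is the Fourier transform of the law of $s\sin\omega$, (\ref{eq:fixed}) gives $\mathfrak m\in H^{\sigma+1/2}(\R)$, and we can iterate.

Let $\theta$ be the density of $\Xi(s,\omega,\varphi)$, where $s$ has law $\mathfrak m$ and the angles are uniform, all three being independent. It is smooth and supported in $\{|x|^2\le20\}$. For small $\eps$, define $\Psi$ on the closed ball of radius $5\eps$ by
$$
\Psi(\eps x)=\Xi\big(s',\ \eps x_1,\ \pm3\eps^2x_2/s'\big),\qquad s'=2+x_3/3,\quad|x|\le5 .
$$
For one choice of sign, $\Psi$ is a smooth embedding with Jacobian $1$. By (\ref{eq:fixed}), the image of $\theta$ under $x\mapsto\Psi(\eps x)$ is a smooth density $\tilde\theta$ with the same mean as $\theta$ on each torus $\{s=\mathrm{const}\}$.

The map $\Psi$ is the restriction of the time-one map of a smooth, compactly supported, divergence-free field. To see this, join it to an affine map through the embeddings $\Psi(0)+(\Psi(ty)-\Psi(0))/t$, and then to the identity, using the connectedness of $SL(3,\R)$. The velocity of this isotopy is divergence-free on the moving ball. By the Poincar\'e lemma it is the curl of a smooth potential, which we extend with compact support.

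Let $V$ realise $\Psi$ during $[0,1]$. During $[n,n+1]$, $n\ge1$, let it run the two shears of $T_n$ on each torus, with their velocities multiplied by a cut-off in $C_c^\infty(0,4)$ that equals $1$ for $1\le s\le3$. Then $V$ is divergence-free, all its derivatives are bounded, and for $t\ge1$ it does not depend on $\eps$. This gives (a) and the bound on $\Lip Y_N$. Finally, on each torus we apply (\ref{eq:bczg}) to $\phi$ minus its mean and to $\tilde\theta-\theta$. Integrating in $s$ gives (\ref{eq:mix}), and proves Lemma \ref{lem:mix} for $d=3$.\qed

\subsection{Sharpness of the integral test}

The next proposition completes the proofs of Theorem \ref{thm:main}(ii) and Theorem \ref{thm:weak}.

\begin{proposition}\label{prop:sharp}
Let $r>1$ and $d/2\le r<d$. Let $\psi$ be admissible with $\int_1^\infty\ud L/\psi(L)<\infty$, and let $h$ be given by (\ref{eq:gauge}). There is a continuous weak solution $u\in C([0,T];W^{2,r})\subset C([0,T];H^{d/2})$, compactly supported in $\Omega\times(T/4,3T/4)$, with $f$ arbitrarily small in $C([0,T];L^{r,1})$, and with the following property. For some compact set $K\subset\Omega$ with no isolated points and with $\cH^h(K)>0$, every point of $K$ at time $0$ is joined by a trajectory to every point of $K$ at time $T$. In particular $K\subset E(u)$.
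\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. Choose an integer $J\ge2$ with $\alpha_2/(J-1)\le\alpha_1/4$, and then $\eps$ so small that Lemma \ref{lem:mix} applies and $J\eps^\kappa<1$. Constants may now depend on $\eps$. Let $B$ be a closed ball centred at $0$ that contains the supports of $\theta$ and of all the $V(\cdot,t)$.

Let $L_k$ be the least positive integer with $\psi(L_k)\ge\eps^{-k\kappa}$. Then
$$
\sum_{k\ge1}(L_k-1)\eps^{k\kappa}=\sum_{L\ge1}\ \sum_{k:\ \eps^{k\kappa}<1/\psi(L)}\eps^{k\kappa}\le c\sum_{L\ge1}\frac1{\psi(L)}<\infty .
$$
So the integers $N_k=\sum_{i=1}^kJ^{k-i}L_i$ satisfy
$$
N_k\ge L_k,\qquad N_{k+1}\ge JN_k,\qquad\sum_kN_k\eps^{k\kappa}<\infty .
$$
Choose summable $\tau_k>0$ with $\delta_k:=N_k\eps^{k\kappa}/\tau_k\to0$, and put $t_k=\sum_{i\ge k}\tau_i$. Take $k_0$ so large that $t_{k_0}<T/4$ and $\eps^{k_0}B\subset\Omega$. For $k\ge k_0$ define
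$$
U(x,t)=\frac{N_k\eps^k}{\tau_k}\,V\Big(\frac x{\eps^k},\ \frac{N_k(t-t_{k+1})}{\tau_k}\Big),\qquad t_{k+1}\le t\le t_k,
$$
and let $U=0$ at all other times $t\ge0$. We set $u(x,T/2\pm t)=\pm U(x,t)$ and $P=0$.

On $[t_{k+1},t_k]$, scaling and Lemma \ref{lem:mix}(a) give
$$
\|U\|_\infty+\|\nabla^2U\|_{L^{r,1}}\le c\,\delta_k,\qquad
\|\partial_tU\|_{L^{r,1}}+\|(U\cdot\nabla)U\|_{L^{r,1}}\le c\,\delta_k^2\,\eps^{k(2-\kappa)} .
$$
Hence $u$ and $f$ have the stated regularity, and $f$ is as small as we like when $k_0$ is large.

Let $\Theta_k(x)$ be the position at time $t_{k_0}$ of the particle, moving with $U$, that is at $\eps^kx$ at time $t_k$. Then
$$
\Theta_{k+1}(x)=\Theta_k\big(Y_{N_k}(\eps x)\big),\qquad\Lip\Theta_k\le c^k\exp\Big(\alpha_2\sum_{i<k}N_i\Big)\le c^ke^{\alpha_1N_k/4}.
$$
Let $\mu_k$ be the image of $\theta\,\ud x$ under $\Theta_k$. Its density is at most $c\,\eps^{-kd}$. Apply (\ref{eq:mix}) to $\phi\circ\Theta_k$. Since $N_k$ grows at least geometrically, we obtain
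$$
\Big|\int\phi\,\ud\mu_{k+1}-\int\phi\,\ud\mu_k\Big|\le c\,e^{-\alpha_1N_k/2}\Lip\phi .
$$
So $\mu_k$ converges weakly to a probability measure $\mu$, and the same bound holds with $\mu$ in place of $\mu_{k+1}$.

Given a small $\rho$, let $k$ be the least index with $e^{-\alpha_1N_k/2}\le\rho^{d+1}$. Then $L_{k-1}\le N_{k-1}\le c\log_2(1/\rho)$. Testing with a function that equals $1$ on $B(x,\rho)$, vanishes outside $B(x,2\rho)$ and has Lipschitz constant $1/\rho$, we find
$$
\mu(B(x,\rho))\le c\,\rho^d\eps^{-kd}\le c\,\rho^d\psi(L_{k-1})^p\le c\,h(\rho).
$$
Therefore $K=\operatorname{supp}\mu$ has $\cH^h(K)>0$. It has no isolated points, because $\mu$ has no atoms.

The compact sets $\Theta_k(B)$ decrease, so they all contain $K$. Thus the backward trajectory of $U$ from a point of $K$ lies in $\eps^kB$ during $[t_{k+1},t_k]$, and tends to $0$ as $t\to0$. For the field $u$, this means that every point of $K$ is carried to the origin at time $T/2$, and that from there a trajectory leads to every point of $K$.
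\end{proof}

These forces also belong to $C([0,T];H^{d/2-d/r})$. For $r\le2$ this follows from the Sobolev embedding. For $d=3$ and $r>2$ it follows by scaling, since $V$ is then smooth. So the Sobolev index $(d/2)-1$ of the force in the theorem of Dashti \& Robinson is optimal: for any smaller index, $E(u)$ can have Hausdorff dimension $d$.

\subsection{The endpoint $r=d/2$}

To prove Theorem \ref{thm:main}(iii) we bring every point into $K$. As in Kumar (2024), we do so by translating many small blobs of fluid at each of a sequence of scales. Giving the blobs a logarithmic profile makes the cost as small as we wish.

\begin{lemma}\label{lem:blob}
For each $\delta\in(0,1)$ there are smooth fields $w_e$ and functions $P_e$, supported in $\{|x|\le\delta\}$ and linear in $e\in\R^d$, such that $\nabla\cdot w_e=0$, $w_e(0)=e$, and
$$
\|w_e\|_\infty\le c\,|e|,\qquad\|w_e\|_{H^{d/2}}+\|\Delta w_e-\nabla P_e\|_{d/2}\le\delta|e|,
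$$
where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
For large $L$ choose a smooth $g:\R\to[0,1]$ with $g(\tau)=0$ for $\tau\le0$, $g(\tau)=\tau/L$ on $[1,L-1]$, $g(\tau)=1$ for $\tau\ge L$, and $|g^{(k)}|\le c_k/L$ for $k\ge1$. Put $\tau=\log(\delta/|x|)$, $\phi=g(\tau)$ and
$$
w_e=\phi\,e+\frac{(x\cdot\nabla\phi)\,e-(e\cdot\nabla\phi)\,x}{d-1}.
$$
This is the divergence of the antisymmetric tensor $\phi\,(e\otimes x-x\otimes e)/(d-1)$, so it is divergence-free. Let $|e|=1$. Then $|w_e|\le c$, and for $k=1,2$ the derivative $\nabla^kw_e$ is bounded by $cL^{-1}|x|^{-k}$ and supported where $0\le\tau\le L$.

If $d=3$, then $\|w_e\|_{H^{3/2}}\le c\|\nabla^2w_e\|_{3/2}\le cL^{-1/3}$, and we take $P_e=0$.

If $d=2$, then $\|w_e\|_{H^1}\le cL^{-1/2}$. Where $1\le\tau\le L-1$, the field $w_e$ is the Stokeslet $L^{-1}\big[(\tau-1)e+(e\cdot x)x/|x|^2\big]$, whose Laplacian is the gradient of $2L^{-1}e\cdot x/|x|^2$. Let $P_e$ be this function multiplied by a cut-off in $\tau$ that equals $1$ on $[1,L-1]$ and is supported in $[0,L]$. Then $\Delta w_e-\nabla P_e$ is bounded by $cL^{-1}|x|^{-2}$ and supported where $\tau\in[0,1]\cup[L-1,L]$. Its $L^1$ norm is therefore at most $c/L$.

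In both cases the lemma follows by taking $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
It suffices to treat $r=d/2$. Take $u$ and $K$ from Proposition \ref{prop:sharp}, applied with any exponent in $(d/2,d)$ and with $\psi(L)=L^2$. We redefine $(u,P)$ for $0<t<T/4$, and extend the change to $3T/4<t<T$ by odd reflection about $T/2$.

Let $s_n=2^{-n}T/4$ and $\ell=\operatorname{diam}\Omega$. We define $u$ successively on the intervals $[s_{n+1},s_n]$, smooth and compactly supported in $\Omega\times(s_{n+1},s_n)$. Let $K_n\subset\Omega$ be the set of positions at time $s_n$ of the particles that lie in $K$ at time $T/4$. It is homeomorphic to $K$, so it has no isolated points. We will ensure that every point of $\overline\Omega$ is within $4^{-n}\ell$ of $K_n$. This is true for $n=0$.

Given $K_n$, choose finitely many $y_i\in\Omega$ such that every point of $\overline\Omega$ is within $4^{-n-2}\ell$ of one of them. Choose distinct points $z_i\in K_n$ with $|y_i-z_i|\le2\cdot4^{-n}\ell$. Since $\Omega$ is smooth and connected, there are smooth paths $\gamma_i:[0,1]\to\Omega$ from $y_i$ to $z_i$ with speed at most $c\,4^{-n}$. Replace $\gamma_i(\sigma)$ by $\gamma_i(\sigma)+(1-\sigma)\xi_i$. Two of the new paths can collide only if $\xi_i-\xi_{i'}$ lies on a certain smooth curve, which is a null set because $d\ge2$. So there are arbitrarily small $\xi_i$ for which no collision occurs.

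Reparametrise the paths over $[s_{n+1},s_n]$, so that they are at rest near the endpoints and have speed at most $c\,2^{-n}$. Using Lemma \ref{lem:blob}, set
$$
u=\sum_iw_{\dot\gamma_i(t)}(x-\gamma_i(t)),\qquad P=\nu\sum_iP_{\dot\gamma_i(t)}(x-\gamma_i(t)).
$$
For small $\delta$ the supports of the terms are disjoint and lie in $\Omega$. Then $|u|\le c\,2^{-n}$ and each $\gamma_i$ is a trajectory, so $K_{n+1}$ has the required density. Since $H^{d/2}\subset W^{1,d}$, we also have
$$
\|u\|_{H^{d/2}}+\|\nu\Delta u-\nabla P\|_{d/2}+\|\partial_tu\|_d+\|(u\cdot\nabla)u\|_d\le C_n\delta,
$$
where $C_n$ depends on the paths but not on $\delta$. We choose $\delta$ at each stage so that the numbers $C_n\delta$ are small and tend to zero. With $u(0)=0$, the field $u$ is then continuous and belongs to $C([0,T];H^{d/2})$, and $f$ is small in $C([0,T];L^{d/2})$.

Given $a_0\in\overline\Omega$, choose $x_n\in K_n$ with $x_n\to a_0$. A subsequence of the trajectories through $(x_n,s_n)$ converges to a trajectory that starts at $a_0$ and lies in $K$ at time $T/4$. By reflection, any $a_1\in\overline\Omega$ is reached at time $T$ from some point of $K$ at time $3T/4$. Proposition \ref{prop:sharp} supplies a trajectory between these two points of $K$.
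\end{proof}

If we take $P=0$ in this proof, the force is small in $C([0,T];H^{(d/2)-2})$. In two dimensions, therefore, the classical hypothesis $f\in L^2(0,T;H^{-1})$ determines the velocity but need not determine the path of any particle.

\section{Conclusion}

For solutions in the class (\ref{eq:class}) we have found the maximal size of the exceptional set for forces in $L^1(0,T;L^r)$, over the whole range $r\ge1$. The set is empty for $r\ge d$, is governed by the integral test (\ref{eq:osgood}) for $d/2<r<d$, and can be the whole domain for $r\le d/2$.

For arbitrary three-dimensional weak solutions the test holds with $p=3$, and it is sharp for the forces allowed in Theorem \ref{thm:weak}. Our examples rely on the roughness of the force, and we do not claim that this gauge is optimal for smaller classes of forces, such as $f\in L^1(0,T;L^2)$ or $f=0$. In particular, we have not decided whether trajectories can branch at or after a singular time of a solution with smooth data and a smooth force. Theorem \ref{thm:weak} bounds the set of particles to which this could happen.

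\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}

\item[] Bahouri H., Chemin J.-Y. \& Danchin R. 2011, {\it Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, Heidelberg.

\item[] Bergh J. \& L\"ofstr\"om J. 1976, {\it Interpolation Spaces: An Introduction}. Springer, Berlin.

\item[] Blumenthal A., Coti Zelati M. \& Gvalani R.S. 2023, Exponential mixing for random dynamical systems and an example of Pierrehumbert. {\it Ann. Probab.} {\bf 51}, 1559--1601; arXiv:2204.13651.

\item[] Bru\'e E., Colombo M. \& De Lellis C. 2021, Positive solutions of transport equations and classical nonuniqueness of characteristic curves. {\it Arch. Ration. Mech. Anal.} {\bf 240}, 1055--1090.

\item[] Caravenna L. \& Crippa G. 2021, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation. {\it Comm. Partial Differential Equations} {\bf 46}, 1488--1520.

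\item[] Carleson L. 1967, {\it Selected Problems on Exceptional Sets}. Van Nostrand, Princeton.

\item[] Chemin J.-Y. \& Lerner N. 1995, Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes. {\it J. Differential Equations} {\bf 121}, 314--328.

\item[] Crippa G. \& De Lellis C. 2008, Estimates and regularity results for the DiPerna-Lions flow. {\it J. Reine Angew. Math.} {\bf 616}, 15--46.

\item[] Dacorogna B. \& Moser J. 1990, On a partial differential equation involving the Jacobian determinant. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7}, 1--26.

\item[] Dashti M. \& Robinson J.C. 2009, A simple proof of uniqueness of the particle trajectories for solutions of the Navier-Stokes equations. {\it Nonlinearity} {\bf 22}, 735--746; arXiv:0710.5708.

\item[] Fefferman C.L., Pooley B.C. \& Rodrigo J.L. 2021, Non-conservation of dimension in divergence-free solutions of passive and active scalar systems. {\it Arch. Ration. Mech. Anal.} {\bf 242}; arXiv:1905.05728.

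\item[] Foias C., Guillop\'e C. \& Temam R. 1985, Lagrangian representation of a flow. {\it J. Differential Equations} {\bf 57}, 440--449.

\item[] Galdi G.P. 2011, {\it An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd edn. Springer, New York.

\item[] Galeati L. 2024, Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier-Stokes revisited. arXiv:2406.12788.

\item[] Giga Y. 1981, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces. {\it Math. Z.} {\bf 178}, 297--329.

\item[] Katok A. 1979, Bernoulli diffeomorphisms on surfaces. {\it Ann. of Math.} {\bf 110}, 529--547.

\item[] Kumar A. 2024, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields. {\it Arch. Ration. Mech. Anal.} {\bf 248}; arXiv:2301.05185.

\item[] Moser J. 1965, On the volume elements on a manifold. {\it Trans. Amer. Math. Soc.} {\bf 120}, 286--294.

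\item[] O'Neil R. 1963, Convolution operators and $L(p,q)$ spaces. {\it Duke Math. J.} {\bf 30}, 129--142.

\item[] Robinson J.C. \& Sadowski W. 2009, Almost-everywhere uniqueness of Lagrangian trajectories for suitable weak solutions of the three-dimensional Navier-Stokes equations. {\it Nonlinearity} {\bf 22}, 2093--2099.

\item[] Smale S. 1959, Diffeomorphisms of the 2-sphere. {\it Proc. Amer. Math. Soc.} {\bf 10}, 621--626.

\item[] Zhang P. \& Zhang T. 2012, Regularity of the Koch-Tataru solutions to Navier-Stokes system. {\it Sci. China Math.} {\bf 55}, 453--464.

\end{list}

\end{document}
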